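\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\def\IN{\mathbb{N}}
\def\leqT{\leq_{\mathrm{T}}}
\def\nleqT{\not\leq_{\mathrm{T}}}
\def\equivT{\equiv_{\mathrm{T}}}
\def\dom{\mathrm{dom}}
\def\Tot{\mathsf{Tot}}
\newtheorem{fact}[theorem]{Fact}

\title{On Omniscient Oracles for\\ Behaviorally Correct Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An oracle is called BC-omniscient if it computes a learner that identifies every computable function in the behaviorally correct sense. No succinct characterization of these oracles is known, although they have been studied since the early 1990s. We solve the problem for all oracles that compute no diagonally non-computable (DNC) function relative to $\emptyset'$, and hence for all $\Delta^0_2$ oracles and all hyperimmune-free oracles. Such an oracle is BC-omniscient if and only if it is high or DNC. We also solve it for Martin-L\"of random oracles, which are BC-omniscient if and only if they are high or not $2$--random. In both cases the criterion says that the oracle is high or computes a lower bound on Kolmogorov complexity that tends to infinity. We prove that this condition is sufficient for every oracle, but not necessary in general.
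\end{abstract}

\section{Introduction}

Suppose that we are shown the sequence
\[0,0,0,0,\dots\]
term by term and that we have to name a program that generates it. The obvious candidate prints zeros forever. Another candidate prints zeros until a certain computation halts and prints ones afterwards. If that computation diverges, then both candidates are correct, and a learner who alternates between them is always right without ever settling on a program.

This leads to two notions of success. An \emph{explanatory} (EX) learner has to converge to a single correct program~\cite{Gol67}. A \emph{behaviorally correct} (BC) learner only has to produce correct programs from some point on~\cite{Bar74,CS83}. No computable learner succeeds on all computable functions in either sense. An oracle is called \emph{EX-omniscient} or \emph{BC-omniscient}, respectively, if it computes a learner that does. The programs produced by the learner have no access to the oracle. For the first notion there is a classical characterization~\cite{AB91}.

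\begin{theorem}[Adleman and Blum 1991]
\label{thm:AB}
An oracle $A$ is EX-omniscient if and only if it is high, i.e., $\emptyset''\leqT A'$.
\end{theorem}

Our subject is the corresponding question for the second notion.

\begin{problem}
\label{prob:main}
Which oracles are BC-omniscient?
\end{problem}

Cholak et al.~\cite{CDF+92} proved that a c.e.\ oracle is BC-omniscient if and only if it is high, and they suggested that this might be true of all oracles. However, Fortnow et al.~\cite{FGJ+94} constructed a low BC-omniscient oracle. Further examples and special cases, such as generic oracles, are studied in that paper and by Kummer and Stephan~\cite{KS96}. More than twenty years later, Barmpalias, Fang and Stephan~\cite[Section~5]{BFS18} noted that there was still no succinct characterization.

We recall that $A$ is \emph{DNC} if it computes a total function $g$ with $g(e)\neq\varphi_e(e)$ for all $e$, and that $A$ is \emph{$2$--DNC} if it computes a total function $g$ with $g(e)\neq\varphi^{\emptyset'}_e(e)$ for all $e$. Our main result is the following.

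\begin{theorem}[Classification]
\label{thm:main}
Let $A$ be an oracle.
\begin{enumerate}
\item If $A$ is not $2$--DNC, then $A$ is BC-omniscient if and only if $A$ is high or DNC. This applies to all $A\leqT\emptyset'$ and to all hyperimmune-free $A$.
\item If $A$ is Martin-L\"of random, then $A$ is BC-omniscient if and only if $A$ is high or not $2$--random.
\end{enumerate}
\end{theorem}

The first statement accounts for both of the earlier results. A c.e.\ DNC oracle is complete by Arslanov's criterion, whereas low DNC oracles exist by the low basis theorem. The second statement shows that, among non-high random oracles, $2$--randomness can be defined in terms of learning.

The two statements have a common explanation. We call a total function $\ell:\IN\to\IN$ a \emph{lower bound} if $\ell(x)\leq K(x)$ for all $x$, where $K$ is prefix-free Kolmogorov complexity. We call it \emph{divergent} if $\lim_{x\to\infty}\ell(x)=\infty$. We prove for every oracle $A$ that
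\begin{align*}
&\mbox{$A$ is high or computes a divergent lower bound}\\
\Longrightarrow\ &\mbox{$A$ is BC-omniscient}\\
\Longrightarrow\ &\mbox{$A$ is high or DNC.}
\end{align*}
For the oracles in Theorem~\ref{thm:main} the first implication is an equivalence, and neither teams of learners nor boundedly many anomalies make a difference. We do not obtain a characterization for all oracles. What we can show is that neither implication reverses in general. Non-high $2$--random oracles witness this for the second one, and for the first one we prove the following.

\begin{theorem}[Limits of the classification]
\label{thm:limits}
There is a BC-omniscient oracle that is not high and computes no divergent lower bound.
\end{theorem}

Section~\ref{sec:learning} contains the definitions and the results that we quote. In Section~\ref{sec:amalgamation} we turn lower bounds into learners. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:DNC} and~\ref{sec:random}, and Theorem~\ref{thm:limits} is proved in Section~\ref{sec:limits}.

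\section{Learning with oracles}
\label{sec:learning}

We refer to~\cite{DH10} for background on computability and randomness. We fix a standard G\"odel numbering $\varphi$ of the partial computable functions and we let $W_i:=\dom(\varphi_i)$. By $f|_n$ we denote the prefix of $f$ of length $n$. An equation $\varphi_j|_n=f|_n$ includes the assertion that $\varphi_j$ is defined below $n$. Binary strings are identified with natural numbers, and ``almost all'' means ``all but finitely many''.

\begin{definition}[Behaviorally correct learning]
A \emph{learner} is a total function $M:\IN^*\to\IN$. It \emph{BC-learns} $f\in\IN^\IN$ if $\varphi_{M(f|_n)}=f$ for almost all $n$. It \emph{BC-learns $f$ with $a$ anomalies} if, for almost all $n$, the equation $\varphi_{M(f|_n)}(x)=f(x)$ fails for at most $a$ arguments $x$. An oracle $A$ is \emph{BC-omniscient} if some learner $M\leqT A$ BC-learns every computable $f\in\IN^\IN$.
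\end{definition}

We prove our negative results for a less demanding task. A \emph{predictor} is a partial function $P:\subseteq\{0,1\}^*\to\{0,1\}$. It \emph{predicts} $f\in2^\IN$ if $P(f|_x)=f(x)$ for almost all $x$. It \emph{errs at $x$} on a finite or infinite binary sequence $f$ if $P(f|_x)$ and $f(x)$ are both defined and different.

\begin{definition}[Weak omniscience]
An oracle $A$ is \emph{weakly omniscient} if there are finitely many partial $A$--computable predictors such that every computable $f\in2^\IN$ is predicted by one of them.
\end{definition}

The connection between BC-learning and prediction goes back to Podnieks~\cite{Pod74}.

\begin{lemma}[Teams and anomalies]
\label{lem:teams}
Let $a\in\IN$ and let $M_1,\dots,M_m\leqT A$ be learners such that every computable function is BC-learned with $a$ anomalies by one of them. Then $A$ is weakly omniscient. In particular, every BC-omniscient oracle is weakly omniscient.
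\end{lemma}
\begin{proof}
Let $\widehat\sigma$ arise from $\sigma$ by repeating every bit $2a+1$ times. We set $P_j(\sigma):=b$ if $\varphi_{M_j(\widehat\sigma)}$ takes the value $b\in\{0,1\}$ on at least $a+1$ of the arguments $|\widehat\sigma|,\dots,|\widehat\sigma|+2a$. If $M_j$ BC-learns $\widehat f$ with $a$ anomalies, then $P_j$ predicts $f$.
\qed
\end{proof}

We fix a universal prefix-free oracle machine $U$. By $K$ and $K'$ we denote the complexities given by $U^\emptyset$ and $U^{\emptyset'}$, respectively. By the Levin-Schnorr theorem, $A\in2^\IN$ is Martin-L\"of random if and only if $n-K(A|_n)$ is bounded from above, and $A$ is $2$--random if and only if $n-K'(A|_n)$ is bounded from above. By Solovay's criterion, a $2$--random sequence belongs to only finitely many members of any uniformly $\Sigma^0_1(\emptyset')$ sequence of classes whose measures have a finite sum. We write $\mu$ for the uniform measure on $2^\IN$.

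We need three further results. The first one is due to Kjos-Hanssen, Merkle and Stephan~\cite[Theorem~2.3]{KMS11}. They state it for plain complexity, which is bounded by $K$ up to an additive constant.

\begin{fact}[Autocomplexity]
\label{fact:KMS}
If $A\in2^\IN$ is DNC, then there is a non-decreasing unbounded $h\leqT A$ with $K(A|_n)\geq h(n)$ for all $n$.
\end{fact}

The second one can be found in the work of Kjos-Hanssen, Stephan and Terwijn~\cite[Theorem~4]{KST17}.

\begin{fact}[Meager covers]
\label{fact:meager}
The computable members of $2^\IN$ are covered by a uniformly $\Pi^0_1(A)$ sequence of nowhere dense classes if and only if $A$ is high or DNC.
\end{fact}

The third one is due to Conidis~\cite{Con12}. We use the uniform version from~\cite[Theorem~6]{BMSV12}.

\begin{fact}[Effective Fatou lemma]
\label{fact:Conidis}
Let $0<\varepsilon<\varepsilon'$ be rational and let $(O_x)_{x\in\IN}$ be uniformly $\Sigma^0_1$ classes with $\mu(O_x)\leq\varepsilon$. Then there is a $\Sigma^0_1(\emptyset')$ class of measure at most $\varepsilon'$ that contains every sequence that belongs to almost all $O_x$. An index of this class can be computed from $\varepsilon,\varepsilon'$ and an index of $(O_x)_{x\in\IN}$.
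\end{fact}

\section{Amalgamation and lower bounds}
\label{sec:amalgamation}

The \emph{amalgamation technique}~\cite{CS83} discards those programs of a finite list that are refuted by the data and runs the remaining ones in parallel. It yields a correct program in the limit if an upper bound on a G\"odel number of the target function is available, see Freivalds and Wiehagen~\cite{FW79} and Brattka~\cite{Bra23}. We have no such bound, and our list has to grow forever. We compensate for this by restricting the arguments on which each program may be used.

For $f\in\IN^\IN$ let $\delta(j,f)$ be the unique $x$, if there is one, such that $\varphi_j|_x=f|_x$ and $\varphi_j(x)$ is defined and different from $f(x)$.

\begin{definition}[Claims]
A \emph{claim} is a pair $(j,i)\in\IN^2$. It is \emph{false for $f$} if $\delta(j,f)$ exists and belongs to $W_i$. It is a \emph{promise for $f$} if $\varphi_j=f$ and $W_i$ is cofinite.
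\end{definition}

Intuitively, $(j,i)$ asserts that the program $j$ does not make its first mistake inside $W_i$.

\begin{lemma}[Amalgamation]
\label{lem:amalgamation}
Let $T$ be an $A$--c.e.\ set of claims. There is a learner $M\leqT A$ that BC-learns every $f$ such that
\begin{enumerate}
\item $T$ contains a promise for $f$, and
\item only finitely many $j$ occur in claims $(j,i)\in T$ that are false for $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\sigma\in\IN^*$ of length $n$, let $T(\sigma)$ consist of those claims $(j,i)$ that are enumerated into $T$ within $n$ steps and for which there is no $x<n$ such that $\varphi_j(x)$ converges within $n$ steps to a value different from $\sigma(x)$. Let $M(\sigma)$ be a G\"odel number of the following partial function $\psi$. For $x<n$ we set $\psi(x):=\sigma(x)$. For $x\geq n$ we first compute $\psi|_x$. Then we search for $(j,i)\in T(\sigma)$ such that $x\in W_i$, $\varphi_j|_x=\psi|_x$ and $\varphi_j(x)$ is defined, and we set $\psi(x):=\varphi_j(x)$ for the first such claim that we find. The finite set $T(\sigma)$ is written into the program, so that the program needs no oracle.

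Let $f$ satisfy (1) and (2). For all large $n$, the set $T(f|_n)$ contains a promise $(j,i)$ for $f$ with $[n,\infty)\subseteq W_i$. Each of the finitely many programs in (2) yields a wrong value somewhere and is eventually discarded. Hence, for all large $n$, no claim in $T(f|_n)$ is false for $f$. For such $n$ we obtain $\psi=f$ by induction. Indeed, if $x\geq n$ and $\psi|_x=f|_x$, then the search terminates because of the promise. If it returned a value different from $f(x)$, then the claim that was found would be false for $f$.
\qed
\end{proof}

If $f$ is computable, then $\delta(j,f)$ has a short description in terms of $j$. It is therefore safe to use the program $j$ on arguments of high complexity. The difficulty is to describe almost all of these arguments by a program without oracle. This becomes possible as soon as we know a number $y$ that is complex, but simple relative to $\emptyset'$: the approximation to its short description produces $y$ at almost all stages, and each of these stages has to be complex. The estimate behind this is the easy half of the identity $K'(y)=\limsup_xK(y\mid x)+O(1)$, see~\cite[Theorem~3]{BMSV12}.

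\begin{proposition}[Lower bounds that exceed $K'$]
\label{prop:exceed}
Let $\ell\leqT A$ be a lower bound with $\sup_y(\ell(y)-K'(y))=\infty$. Then $A$ is BC-omniscient and computes a divergent lower bound.
\end{proposition}
\begin{proof}
Let $\emptyset'_x$ be the part of $\emptyset'$ that is enumerated within $x$ steps, and let $U_x(p)$ be the result, if any, of running $U$ with oracle $\emptyset'_x$ on input $p$ for $x$ steps. The machine that maps $qp$ to $U_x(p)$ whenever $U^\emptyset(q)=x$ is prefix-free. Hence there is a constant $c$ such that
\begin{equation}
\label{eq:stage}
U_x(p)=y\ \Longrightarrow\ \ell(y)\leq K(y)\leq K(x)+|p|+c.
\end{equation}
Let $d$ be a computable function with $W_{d(p,y)}=\{x:U_x(p)=y\}$. If $U^{\emptyset'}(p)=y$, then this set is cofinite. We consider the $A$--c.e.\ set of claims
\[T:=\{(j,d(p,y)):j<\ell(y)-|p|-c\}.\]
By~\eqref{eq:stage}, we have $K(x)>j$ whenever $(j,i)\in T$ and $x\in W_i$.

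Let $f=\varphi_e$ be total. We choose $y$ with $\ell(y)-K'(y)-c>e$ and a shortest $p$ with $U^{\emptyset'}(p)=y$. Then $(e,d(p,y))\in T$ is a promise for $f$. The function $j\mapsto\delta(j,f)$ is partial computable, and hence
\[K(\delta(j,f))\leq K(j)+O(1)\leq j\]
for almost all $j$ in its domain. So only finitely many $j$ occur in claims of $T$ that are false for $f$. By Lemma~\ref{lem:amalgamation}, $A$ is BC-omniscient.

For the second statement let $\ell^*(x)$ be the maximum of $0$ and all numbers $\ell(U_x(p))-|p|-c$ such that $|p|\leq x$ and $U_x(p)$ is defined. Then $\ell^*\leqT A$ is a lower bound by~\eqref{eq:stage}. It is divergent, since $\liminf_x\ell^*(x)\geq\ell(y)-K'(y)-c$ for every $y$.
\qed
\end{proof}

If a divergent lower bound fails to satisfy the hypothesis of this proposition, then it is useful for a different reason.

\begin{theorem}[Divergent lower bounds]
\label{thm:divergent}
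Every oracle that is high or computes a divergent lower bound is BC-omniscient.
\end{theorem}
\begin{proof}
High oracles are covered by Theorem~\ref{thm:AB}. Let $\ell\leqT A$ be a divergent lower bound. By Proposition~\ref{prop:exceed} we can assume that $\ell\leq K'+c$ for some $c$. There is a constant $d$ such that $K'(s)\leq e+d$ whenever the computation of $\varphi^{\emptyset'}_e(e)$ halts after exactly $s$ steps. Hence this number $s$ belongs to $\{x:\ell(x)\leq e+c+d\}$. These sets are finite and uniformly $A$--computable, so $A'$ computes an upper bound for them from $e$. Since $\emptyset'\leqT A'$, we obtain $\emptyset''\leqT A'$. Thus $A$ is high.
\qed
\end{proof}

\section{The classification outside the $2$--DNC degrees}
\label{sec:DNC}

Every DNC oracle computes an unbounded lower bound. Either this bound is also valid for $K'$ up to a constant, or Proposition~\ref{prop:exceed} applies.

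\begin{proposition}[Sufficiency]
\label{prop:DNC}
If $A$ is DNC and not $2$--DNC, then $A$ is BC-omniscient and computes a divergent lower bound.
\end{proposition}
\begin{proof}
Let $h$ be as in Fact~\ref{fact:KMS}. We set $\ell(A|_n):=h(n)$, and $\ell(x):=0$ for all strings $x$ that are not prefixes of $A$. Then $\ell\leqT A$ is an unbounded lower bound. Suppose that $\ell\leq K'+c$. Let $d$ be such that $K'(\varphi^{\emptyset'}_e(e))\leq e+d$ whenever this value is defined, and let $g(e)$ be the least $x$ with $\ell(x)>e+c+d$. Then $g\leqT A$ and $K'(g(e))>e+d$ for all $e$. So $A$ is $2$--DNC, contrary to the assumption. Hence Proposition~\ref{prop:exceed} applies to $\ell$.
\qed
\end{proof}

The converse direction holds for all oracles.

\begin{proposition}[Necessity]
\label{prop:necessity}
Every weakly omniscient oracle is high or DNC.
\end{proposition}
\begin{proof}
Let $P_1,\dots,P_m$ witness that $A$ is weakly omniscient. We choose a string $\tau$ for which the set $D$ of all $j$ such that $P_j$ is undefined on every extension of $\tau$ is as large as possible. For $j\notin D$, every extension of $\tau$ then has an extension in $\dom(P_j)$, and we can make $P_j$ err there by appending a suitable bit. Hence the classes
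\[\{X\in2^\IN:\mbox{$P_j$ errs on $\tau X$ at no position $x\geq n$}\}\]
with $j\notin D$ and $n\in\IN$ are nowhere dense. They are uniformly $\Pi^0_1(A)$. They cover the computable sequences $X$, since $\tau X$ is predicted by some $P_j$, and necessarily $j\notin D$. Now the statement follows from Fact~\ref{fact:meager}.
\qed
\end{proof}

Together with Theorem~\ref{thm:AB} and Lemma~\ref{lem:teams}, these two propositions prove the equivalence in Theorem~\ref{thm:main}~(1). It remains to verify the two special cases.

\begin{corollary}[$\Delta^0_2$ and hyperimmune-free oracles]
\label{cor:Delta2}
Let $A\leqT\emptyset'$ or let $A$ be hyperimmune-free. Then $A$ is BC-omniscient if and only if $A$ is high or DNC.
\end{corollary}
\begin{proof}
Clearly, no $A\leqT\emptyset'$ is $2$--DNC. It is known that the same holds for hyperimmune-free $A$, and we recall the argument. For a functional $\Phi$, the statement that $\Phi^X$ is a total function that is DNC relative to $\emptyset'$ is $\Pi^0_2$ in $X$. We write it as $(\forall n)(\exists s)\,S(X|_s,n)$ with computable $S$. If a hyperimmune-free $A\in2^\IN$ satisfies it, then there is a computable $b$ such that $A$ belongs to the $\Pi^0_1$ class defined by $(\forall n)(\exists s\leq b(n))\,S(X|_s,n)$. The leftmost member of this class is $\emptyset'$--computable and $2$--DNC, which is impossible.
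\qed
\end{proof}

\section{The classification of random oracles}
\label{sec:random}

Every Martin-L\"of random oracle comes with a natural lower bound, and this gives one half of the classification at once.

\begin{proposition}[Random oracles that are not $2$--random]
\label{prop:random}
If $A$ is Martin-L\"of random and not $2$--random, then $A$ is BC-omniscient and computes a divergent lower bound.
\end{proposition}
\begin{proof}
Let $K(A|_n)\geq n-c$ for all $n$. We set $\ell(A|_n):=\max(0,n-c)$, and $\ell(x):=0$ for all other strings $x$. As $n-K'(A|_n)$ is not bounded from above, Proposition~\ref{prop:exceed} applies.
\qed
\end{proof}

For the other half we use a standard property of non-high oracles.

\begin{lemma}[Partitions]
\label{lem:partition}
If $A$ is not high and $b\leqT A$, then there is a computable sequence $n_0<n_1<\dots$ with $b(n_i)\leq n_{i+1}$ for infinitely many $i$.
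\end{lemma}
\begin{proof}
We can assume that $b$ is non-decreasing. By Martin's domination theorem there is an increasing computable $t$ with $t(n)>n$ for all $n$ and $b(n)\leq t(n)$ for infinitely many $n$. Let $m_0:=0$ and $m_{i+1}:=t(m_i)$. If $m_i\leq n<m_{i+1}$ and $b(n)\leq t(n)$, then $b(m_i)\leq m_{i+2}$. Hence one of the sequences $(m_{2i})_i$ and $(m_{2i+1})_i$ is as required.
\qed
\end{proof}

The idea of the next proof is to extend a string greedily so that the predictors err for as many oracles as possible. When no substantial gain in measure is left, the oracles for which a further predictor could be defeated form a set that $\emptyset'$ can cover.

\begin{theorem}[Oracles below a $2$--random]
\label{thm:2-random}
Let $R$ be $2$--random and let $A\leqT R$ be not high. Then $A$ is not weakly omniscient.
\end{theorem}
\begin{proof}
Suppose that $P_1,\dots,P_m$ witness that $A$ is weakly omniscient. We fix $\{0,1\}$--valued functionals $\Psi_j$ with $\Psi_j^R=P_j$. For binary strings $\tau\sqsubseteq\rho$ let
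\begin{align*}
E_j(\tau,\rho)&:=\{X\in2^\IN:\mbox{$\Psi_j^X$ errs on $\rho$ at some position $x\geq|\tau|$}\},\\
w(\tau,\rho)&:=\textstyle\sum_{j=1}^m\mu(E_j(\tau,\rho)),\\
e(\tau,\rho)&:=|\{j:R\in E_j(\tau,\rho)\}|.
\end{align*}
The classes $E_j(\tau,\rho)$ are uniformly $\Sigma^0_1$ and grow with $\rho$. So $w$ is lower semicomputable and $w\leq m$. The number $e(\tau,\rho)$ counts the predictors $P_j$ that err on $\rho$ at a position $x\geq|\tau|$. Hence the relation $e(\tau,\rho)\geq r$ is $A$--c.e.

Given $\tau$, let $\varepsilon_\tau:=4^{-|\tau|}$ and $\rho_0:=\tau$. Once $\rho_k$ has been found, we search for some $\rho_{k+1}\sqsupseteq\rho_k$ with $w(\tau,\rho_{k+1})>(k+1)\varepsilon_\tau$. This computable process finds only finitely many strings. The last one is denoted by $\tau^*$, and it can be computed from $\tau$ with the help of $\emptyset'$. By construction,
\begin{equation}
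\label{eq:saturated}
w(\tau,\rho)\leq w(\tau,\tau^*)+\varepsilon_\tau\quad\mbox{for all $\rho\sqsupseteq\tau^*$.}
\end{equation}
For $s\geq|\tau|$ let $\tau[s]$ be the last string $\rho_k$ of length at most $s$ that is found within $s$ steps, where $\rho_0$ is available from the start. These strings grow with $s$ and are eventually equal to $\tau^*$.

We prove by induction on $r\in\IN$ that
\begin{equation}
\label{eq:induction}
e(\tau,\tau^*)\geq r\quad\mbox{for almost all $\tau$.}
\end{equation}
For $r=m+1$ this is a contradiction. The case $r=0$ is trivial, so we assume that~\eqref{eq:induction} holds for $r$.

We first construct computable sequences on which $r$ predictors fail. For all large $n$ we can find with the help of $A$ some $b(n)\geq n$ such that $e(\tau,\tau[b(n)])\geq r$ for all $\tau$ of length $n$. We set $b(n):=n$ for the remaining $n$ and we take $n_0<n_1<\dots$ from Lemma~\ref{lem:partition}. For a string $\rho$ we define $f_\rho\in2^\IN$ as follows. We pad $\rho$ with zeros up to the least length of the form $n_i$. If $\tau=f_\rho|_{n_i}$ has been defined, then $f_\rho|_{n_{i+1}}$ is the string $\tau[n_{i+1}]$ padded with zeros. The sequence $f_\rho$ extends $\rho$ and is computable uniformly in $\rho$. For infinitely many $i$, at least $r$ predictors err on $f_\rho$ within $[n_i,n_{i+1})$. Hence at least $r$ predictors err on $f_\rho$ infinitely often. Some further predictor predicts $f_\rho$.

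Now we fix $\tau$ and we let $f:=f_{\tau^*}$. For $x\geq|\tau^*|$ let $\xi_x$ be the string $f|_x$ followed by the bit $1-f(x)$. A predictor that predicts $f$ errs on $\xi_x$ at $x$ for almost all $x$. Therefore
\begin{equation}
\label{eq:flip}
e(\tau,\xi_x)\geq r+1\quad\mbox{for almost all $x$.}
\end{equation}
With the help of $\emptyset'$ we find clopen sets $C_j\subseteq E_j(\tau,\tau^*)$ with $\mu(E_j(\tau,\tau^*)\setminus C_j)\leq\varepsilon_\tau/m$. For $x\geq|\tau^*|$ we let
\[O_x:=\bigcup_{j=1}^m\,(E_j(\tau,\xi_x)\setminus C_j).\]
These classes are uniformly $\Sigma^0_1$, and $\emptyset'$ computes an index of this sequence from $\tau$. By~\eqref{eq:saturated} we have
\[\mu(O_x)\leq w(\tau,\xi_x)-\sum_{j=1}^m\mu(C_j)\leq w(\tau,\xi_x)-w(\tau,\tau^*)+\varepsilon_\tau\leq2\varepsilon_\tau.\]
Fact~\ref{fact:Conidis} yields a class $G_\tau$ of measure at most $3\varepsilon_\tau$ that is $\Sigma^0_1(\emptyset')$ uniformly in $\tau$ and contains all sequences that belong to almost all $O_x$.

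If $e(\tau,\tau^*)\leq r$, then~\eqref{eq:flip} shows that for almost all $x$ there is some $j$ with $R\in E_j(\tau,\xi_x)\setminus E_j(\tau,\tau^*)\subseteq O_x$. Hence $R\in G_\tau$. Since $\sum_\tau3\varepsilon_\tau<\infty$ and $R$ is $2$--random, this happens for only finitely many $\tau$. This proves~\eqref{eq:induction} for $r+1$.
\qed
\end{proof}

Theorem~\ref{thm:main}~(2) follows from Proposition~\ref{prop:random} and Theorem~\ref{thm:2-random}, together with Theorem~\ref{thm:AB} and Lemma~\ref{lem:teams}. Since the negative results only use weak omniscience, the classification is robust.

\begin{corollary}[Robustness]
\label{cor:robust}
Suppose that $A$ is not $2$--DNC, or is Martin-L\"of random, or is computable from a $2$--random. Then the following are equivalent:
\begin{enumerate}
\item $A$ is high or computes a divergent lower bound.
\item $A$ is BC-omniscient.
\item There are $a\in\IN$ and finitely many $A$--computable learners such that every computable function is BC-learned with $a$ anomalies by one of them.
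\item $A$ is weakly omniscient.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:divergent} and Lemma~\ref{lem:teams}, each statement implies the next one. Let $A$ be weakly omniscient and not high. Then $A$ is DNC by Proposition~\ref{prop:necessity}, and $A$ is not computable from a $2$--random by Theorem~\ref{thm:2-random}. Hence Proposition~\ref{prop:DNC} or Proposition~\ref{prop:random} provides a divergent lower bound.
\qed
\end{proof}

\section{Limits of the classification}
\label{sec:limits}

In this section we prove Theorem~\ref{thm:limits}. The oracle will be an infinite sequence of claims that we construct by forcing.

Let $t(e)\in\IN\cup\{\infty\}$ be the halting time of $\varphi_e(e)$. We only use claims $(j,i)$ with $W_i=\{x:n\leq x<t(e)\}$. We write them as triples $(j,n,e)$ and we call this interval their \emph{range}. Such a claim is a promise for $g\in2^\IN$ if and only if $\varphi_j=g$ and $t(e)=\infty$. We call $(j,n,e)$ \emph{harmless for $g$} if
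\[\mbox{$\delta(j,g)$ exists and $\delta(j,g)<n$,\quad or\quad $t(e)<\infty$ and $\varphi_j|_{t(e)}=g|_{t(e)}$.}\]
By $R_g$ we denote the set of claims that are not harmless for $g$, and for finite $E\subseteq2^\IN$ we let $R_E:=\bigcup_{g\in E}R_g$. Membership in $R_g$ is uniformly $\Pi^0_1$ in $g$, and $R_g$ contains all claims that are false for $g$. If $\varphi_j$ is total, then
\begin{equation}
\label{eq:R}
(j,n,e)\in R_g\iff
\begin{cases}
n\leq\delta(j,g)<t(e)&\mbox{if $\varphi_j\neq g$,}\\
t(e)=\infty&\mbox{if $\varphi_j=g$.}
\end{cases}
\end{equation}
From now on $\sigma,\tau,\rho$ denote finite sequences of claims. We say that $\tau$ \emph{avoids} a set of claims if no entry of $\tau$ belongs to it.

\begin{definition}[Conditions]
A \emph{condition} is a pair $(\sigma,Z)$ such that
\begin{enumerate}
\item $Z\subseteq R_G$ for some finite $G\subseteq2^\IN$ such that $\sigma$ contains a promise for every computable member of $G$, and
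\item $\emptyset''\nleqT Z\oplus\emptyset'$.
\end{enumerate}
Its \emph{extensions} are the conditions $(\sigma\tau,Z_1)$ such that $\tau$ avoids $Z$ and $Z\subseteq Z_1$.
\end{definition}

Let $(\sigma,Z)$ be a condition and let $g=\varphi_j\in2^\IN$ have no promise in $\sigma$. Then $g\notin G$, and~\eqref{eq:R} yields
\begin{equation}
\label{eq:free}
(j,n,e)\notin Z\quad\mbox{for all sufficiently large $n$ and all $e$.}
\end{equation}

Let $V$ be a set of finite sequences of claims that is closed under extension. A set $B$ of claims \emph{blocks $V$ above $\sigma$} if no $\tau$ with $\sigma\tau\in V$ avoids $B$. For a finite set $E$ of computable sequences we call $V$ \emph{$(E,r)$--small above $\sigma$} if there are $h_1,\dots,h_r\in2^\IN$ such that
\[R_E\cup R_{h_1}\cup\dots\cup R_{h_r}\]
blocks $V$ above $\sigma$. We call $V$ \emph{small above $\sigma$} if it is $(\emptyset,r)$--small above $\sigma$ for some $r$. The suitable tuples $(h_1,\dots,h_r)$ form a closed set. By compactness, an increasing union of sets that are $(E,r)$--small above $\sigma$ has this property as well. If $V$ is c.e., then the tuples form a $\Pi^0_1$ class. Hence, for fixed $E$, being $(E,r)$--small above $\sigma$ is a $\Pi^0_1$ property of $\sigma$, $r$ and an index of $V$.

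For the next two lemmas we fix a uniformly c.e.\ family $(V_{k,x})_{k,x\in\IN}$ of sets that are closed under extension. For a partial function $\theta:\subseteq\IN\to\IN$ we let
\[V_\theta:=\bigcup_{k\in\dom(\theta)}V_{k,\theta(k)}.\]
We call $(\sigma,E,r)$ \emph{tame} if there is an $N$ such that $V_\theta$ is $(E,r)$--small above $\sigma$ for all finite $\theta$ with $\dom(\theta)\subseteq[N,\infty)$.

We first show that promises can be made without losing tameness. The argument uses self-reference in the manner of the Kreisel-Lacombe-Shoenfield theorem~\cite{KLS59}.

\begin{lemma}[Adding promises]
\label{lem:promise}
Let $(\sigma,E,r)$ be tame and let $g=\varphi_j\in E$. Then there are promises $v=(j,n,e)$ for $g$ with arbitrarily large $n$ such that $(\sigma v,E,r)$ is tame.
\end{lemma}
\begin{proof}
Let $N$ witness that $(\sigma,E,r)$ is tame, and suppose that there is no such promise with $n\geq n_0$. We can assume that $n_0>\delta(j,g_1)$ for all $g_1\in E\setminus\{g\}$.

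Given $n\geq n_0$ and $N_1\geq N$, the recursion theorem provides an $e$ such that $\varphi_e(e)$ halts if and only if there is a finite $\theta$ with $\dom(\theta)\subseteq[N_1,\infty)$ for which $V_\theta$ is not $(E,r)$--small above $\sigma v$, where $v:=(j,n,e)$. This computation has to halt, since otherwise $v$ would be a promise for $g$ and $(\sigma v,E,r)$ would be tame. So $v$ has a finite range and such a $\theta$ exists.

We apply this observation $r+1$ times with increasing $n$ and $N_1$. We obtain distinct claims $v_0,\dots,v_r$ with first component $j$, second components at least $n_0$, and pairwise disjoint finite ranges. We also obtain finite functions $\theta_0,\dots,\theta_r$ with pairwise disjoint domains in $[N,\infty)$ such that $V_{\theta_i}$ is not $(E,r)$--small above $\sigma v_i$. Let $\theta$ be the union of these functions. By tameness, some $B=R_E\cup R_{h_1}\cup\dots\cup R_{h_r}$ blocks $V_\theta$ above $\sigma$. By~\eqref{eq:R}, the set $R_E$ contains none of the claims $v_i$, and each of $R_{h_1},\dots,R_{h_r}$ contains at most one of them. Hence $v_i\notin B$ for some $i$. But then $B$ blocks $V_{\theta_i}\subseteq V_\theta$ above $\sigma v_i$, which is a contradiction.
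\qed
\end{proof}

The next lemma is the main step. We promise computable sequences until only non-computable ones are needed for blocking. The latter do not obstruct any future promises.

\begin{lemma}[Blocking]
\label{lem:blocking}
Let $(\sigma,Z)$ be a condition such that $(\sigma,\emptyset,r)$ is tame for some $r$. Then there are an extension $(\sigma_1,Z_1)$ and a number $k$ such that
\begin{enumerate}
\item $Z_1$ blocks $V_{k+1,x}$ above $\sigma_1$ for some $x$, and
\item if $\tau$ avoids $Z_1$, then $V_{k,x}$ is small above $\sigma_1\tau$ for infinitely many $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We consider all tame triples $(\sigma_1,E,r)$ such that $(\sigma_1,Z)$ extends $(\sigma,Z)$ and $\sigma_1$ contains a promise for every member of $E$. We choose one with minimal $r$, and we let $N=k$ witness its tameness. Let $\Theta$ be the Baire space of all total functions $\theta:\{k+1,k+2,\dots\}\to\IN$.

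Suppose that $r\geq1$. For computable $g\in2^\IN$ let
\[\Theta_g:=\{\theta\in\Theta:\mbox{$V_\theta$ is $(E\cup\{g\},r-1)$--small above $\sigma_1$}\}.\]
This set is closed, since $\theta$ has the stated property if and only if all its finite restrictions have it. We claim that $\Theta_g$ is nowhere dense. Otherwise it contains a basic open set. Every finite function whose domain lies far enough to the right is a restriction of a member of this open set, and so $(\sigma_1,E\cup\{g\},r-1)$ is tame. If $\sigma_1$ contains no promise for $g$, then Lemma~\ref{lem:promise} and~\eqref{eq:free} allow us to append one outside $Z$ that preserves tameness. In either case we contradict the minimality of $r$.

Comeager many $\theta\in\Theta$ are $1$--generic and hence satisfy $\theta'\equivT\theta\oplus\emptyset'$. Since $\emptyset''\nleqT Z\oplus\emptyset'$, comeager many satisfy $\emptyset''\nleqT\theta\oplus Z\oplus\emptyset'$, by the Kleene-Post argument. We fix a $\theta$ with both properties that, in case $r\geq1$, belongs to none of the sets $\Theta_g$.

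Let $\mathcal P$ be the set of all tuples $(h_1,\dots,h_r,B)$ such that
\[B\subseteq R_E\cup R_{h_1}\cup\dots\cup R_{h_r}\]
and $B$ blocks $V_\theta$ above $\sigma_1$. By the choice of $\theta$, no $h_i$ in a member of $\mathcal P$ is computable. Let $\mathcal P_x$ consist of those members of $\mathcal P$ in which $B$ also blocks $V_{k,x}$ above $\sigma_1$. We regard $\mathcal P$ and the $\mathcal P_x$ as uniformly $\Pi^0_1(\theta)$ classes in Cantor space. Every $\mathcal P_x$ is non-empty, by tameness and compactness applied to $\theta\cup\{(k,x)\}$.

We apply the low basis theorem~\cite{JS72} relative to $\theta$ to the product of the $\mathcal P_x$. This yields a sequence of points $z_x\in\mathcal P_x$ whose jump is computable from $\theta'\equivT\theta\oplus\emptyset'$. The cluster points of this sequence form a non-empty $\Pi^0_1(\theta\oplus\emptyset')$ class that is contained in $\mathcal P$. By the cone avoidance basis theorem~\cite{JS72} relative to $\theta\oplus Z\oplus\emptyset'$, there is a cluster point $(h_1,\dots,h_r,B)$ with $\emptyset''\nleqT B\oplus Z\oplus\emptyset'$.

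We set $Z_1:=Z\cup B$. All $h_i$ are non-computable and all members of $E$ have promises in $\sigma_1$. Hence $(\sigma_1,Z_1)$ is a condition that extends $(\sigma,Z)$. Statement~(1) holds with $x=\theta(k+1)$. For~(2) let $B_x$ be the last component of $z_x$. If $\tau$ avoids $Z_1$, then it avoids $B$, and therefore it avoids $B_x$ for infinitely many $x$. For each such $x$ the set $B_x$ blocks $V_{k,x}$ above $\sigma_1\tau$, and $B_x$ is contained in a finite union of sets $R_h$.
\qed
\end{proof}

For a constant family $V_{k,x}=V$ we obtain the following.

\begin{corollary}[Small sets]
\label{cor:small}
Let $(\sigma,Z)$ be a condition and let $V$ be c.e., closed under extension and small above $\sigma$. Then there is an extension $(\sigma_1,Z_1)$ such that $Z_1$ blocks $V$ above $\sigma_1$.
\end{corollary}

\begin{proof}[of Theorem~\ref{thm:limits}]
We start with the empty sequence and $Z=\emptyset$, and we build a sequence of conditions in which each one extends its predecessor. The oracle $A$ is the union of the first components. If $Z$ blocks $V$ above $\sigma$ for one of these conditions $(\sigma,Z)$, then no prefix of $A$ belongs to $V$. We have countably many tasks of three types. A task may create countably many further tasks that can be carried out at any later stage, and we interleave all of them. In each case $(\sigma,Z)$ denotes the current condition.

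\emph{Omniscience.} Let $g\in2^\IN$ be computable. If $\sigma$ contains no promise for $g$, then we append one, which is possible by~\eqref{eq:free}. Then we add $R_g$ to $Z$. As $R_g\leqT\emptyset'$, the result is a condition. Hence $A$ contains a promise for $g$ and only finitely many claims that are false for $g$. In particular, $A$ is infinite, and by Lemma~\ref{lem:amalgamation} it computes a learner that BC-learns all computable $g\in2^\IN$. To learn a computable $f\in\IN^\IN$, we apply this learner to $0^{f(0)}10^{f(1)}1\dots$ and decode its programs with the smn-theorem. So $A$ is BC-omniscient.

\emph{Non-highness.} It suffices to ensure that $\Tot:=\{i:\varphi_i\mbox{ is total}\}$ is not $\Sigma^0_2(A)$. Every $\Sigma^0_2(A)$ set has the form
\[L=\{i:(\exists m)\ \mbox{no prefix of $A$ belongs to $V_{i,m}$}\}\]
for a uniformly c.e.\ family of sets $V_{i,m}$ that are closed under extension. Given such a family, we let
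\[S:=\{i:(\exists m)(\exists\tau)\ \mbox{$\tau$ avoids $Z$ and $V_{i,m}$ is small above $\sigma\tau$}\}.\]
The set $S$ is c.e.\ in $Z\oplus\emptyset'$, and so is the complement of $\Tot$. Since $\emptyset''\nleqT Z\oplus\emptyset'$, we have $S\neq\Tot$. If there is an $i\in S\setminus\Tot$ with witnesses $m,\tau$, then we pass to $(\sigma\tau,Z)$ and block $V_{i,m}$ by Corollary~\ref{cor:small}. This ensures $i\in L$. Otherwise we fix $i\in\Tot\setminus S$. For every $m$ and every later condition $(\sigma\tau,Z_1)$, the set $V_{i,m}$ is not small above $\sigma\tau$. Hence $Z_1$ does not block it, and there is an extension whose first component belongs to $V_{i,m}$. We create a task for each $m$ that passes to such an extension. This ensures $i\notin L$. In both cases $L\neq\Tot$.

\emph{No divergent lower bound.} Given a functional $\Phi$, we consider the family
\[V_{k,x}:=\{\rho:\mbox{$\Phi^\rho(x)$ is defined and $\Phi^\rho(x)>k$}\}.\]
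First suppose that $(\sigma,\emptyset,r)$ is tame for some $r$. We pass to the extension given by Lemma~\ref{lem:blocking} and we take $k$ from there. For each $m$ we create the task to block $V_{k,x}$ for some $x\geq m$. This can be done at any later stage by Lemma~\ref{lem:blocking}~(2) and Corollary~\ref{cor:small}. Then $\Phi^A(x)$ is undefined or at most $k$ for infinitely many $x$. So $\Phi^A$ is not a divergent lower bound.

Now suppose that no $(\sigma,\emptyset,r)$ is tame. We choose $r$ such that $Z$ is contained in a union of $r$ sets $R_h$. For every $N$ there is a finite $\theta_N$ with $\dom(\theta_N)\subseteq[N,\infty)$ such that $V_{\theta_N}$ is not $(\emptyset,r)$--small above $\sigma$. This is a $\Sigma^0_1$ property, so we can compute such a $\theta_N$ from $N$. For large $N$ and all $k\in\dom(\theta_N)$ we therefore have
\[K(\theta_N(k))\leq K(N)+K(k)+O(1)\leq4\log k+O(1)\leq k.\]
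We fix such an $N$. Since $Z$ does not block $V_{\theta_N}$ above $\sigma$, we can pass to an extension whose first component belongs to $V_{\theta_N}$. Then there is a $k$ such that $x:=\theta_N(k)$ satisfies $\Phi^A(x)>k\geq K(x)$. So $\Phi^A$ is not a lower bound.
\qed
\end{proof}

By Corollary~\ref{cor:robust}, the oracle that we have constructed is $2$--DNC, is not of Martin-L\"of random degree and is not computable from a $2$--random.

\section{Conclusions}

We have classified the BC-omniscient oracles outside the $2$--DNC degrees and inside the Martin-L\"of random degrees. In these degrees an oracle can learn all computable functions for only two reasons. Either it dominates their running times, or it certifies that certain numbers are much more complex than they are relative to the halting problem. Only the first reason is available for explanatory learning.

Theorem~\ref{thm:limits} shows that a solution of Problem~\ref{prob:main} for the remaining oracles needs a criterion other than divergent lower bounds. We also do not know whether the other equivalences of Corollary~\ref{cor:robust} survive in general.

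\begin{problem}
Is every weakly omniscient oracle BC-omniscient?
\end{problem}

\end{document}
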